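# Joint soft gluon and high-energy resummation for gluon-induced Higgs Strahlung

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the resummation for gluon-induced $ZH$ production to large invariant masses $Q$ of the $ZH$ system. In this region the cross section is governed by $t$-channel gluon exchange, which exceeds the Born term by a power of $Q$ and is not resummed in existing NLO+NLL predictions. For the $gg$ channel, we derive a formula for this contribution which is NLL accurate for any ratio of the soft scale $Q/N$ to the top-quark mass, where $N$ is the Mellin variable. It takes the usual Sudakov form only for $N\gg Q/m_t$. For smaller $N$, the threshold double logarithm is absent, and a BFKL ladder develops over a shortened rapidity interval. For the $qg$ channel, which causes the large NLO $K$-factor in the tail of the distribution, we obtain the asymptotic NLO coefficient and resum its leading high-energy logarithms with exact dependence on $N$. All results retain the full dependence on $m_t$, $M_Z$ and $M_H$, and are matched analytically to the NLO+NLL cross section.

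## 1 Introduction

Higgs Strahlung gives access to the couplings of the Higgs boson to gauge bosons and bottom quarks, and its high-energy tails are sensitive to physics beyond the Standard Model. For $ZH$ production, much of the theoretical uncertainty is due to the loop-induced process $gg\to HZ$, which starts at $\mathcal O(\alpha_s^2)$ [1].

Its next-to-leading order (NLO) QCD corrections were first obtained in the heavy-top limit [2] and are now known with full top-mass dependence [3–5]. The three-loop amplitude is available as an expansion for large $m_t$ [6]. Soft gluon resummation at next-to-leading logarithmic (NLL) accuracy was carried out by Harlander, Kulesza, Theeuwes and Zirke [7], who found it preferable to resum at fixed invariant mass $Q$. Next-to-soft terms were added in Ref. [8]. The most accurate prediction to date is the NLO+NLL result of Ref. [9], which has exact top-mass dependence and extends to $Q=3$ TeV.

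All of these resummations multiply the Born cross section by a hard coefficient and a Sudakov factor. At large $Q$, however, the Born term no longer sets the size of the cross section. Degrassi et al. [4] observed that the NLO tail is dominated by $qg$ diagrams in which the $Z$ boson is radiated from the open quark line, and ascribed this to logarithms $\ln^2(Q^2/M_Z^2)$. At $Q=3$ TeV, Ref. [9] quotes a $K$-factor of 7.74 with these diagrams and 2.06 without them. Almost three quarters of the NLO result there comes from a contribution that is known only at its lowest order.

In this paper we show that the enhancement is a power of $Q$, caused by the exchange of a gluon in the $t$-channel. The same mechanism enters the $gg$ channel at $\mathcal O(\alpha_s^4)$. There it makes the hard coefficient grow like a power, and it invalidates the usual Sudakov factor for $N\ll Q/m_t$. We resum both channels. The main results are Eqs. (25) and (26).

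We draw on several earlier developments. Mueller and Navelet [10] applied the BFKL equation [11] to two objects separated by a large rapidity interval. Forward vector boson emission from a quark was calculated in Ref. [12], transformed to Mellin space in Ref. [13], and combined with a backward jet in Ref. [14]. The forward Higgs vertex was studied in Ref. [15], and the double-triangle amplitude for $gg\to HZ$ is known exactly [16]. Our treatment of the softest gluons follows the joint resummation of Laenen, Sterman and Vogelsang [17].

BFKL evolution has been combined with transverse-momentum Sudakov logarithms in Ref. [18]. Threshold and small-$x$ logarithms have been combined for single Higgs production [19], where they belong to opposite ends of the partonic phase space. In our case the two kinds of logarithms arise in the same configuration. To our knowledge, neither their joint resummation for this process nor the large-$Q$ limit of the $ZH$ mass distribution has been given before.

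Section 2 develops the formalism, and Section 3 provides the process-specific ingredients. The resummed cross sections and their limits are discussed in Section 4 and matched to the existing prediction in Section 5. Section 6 contains our conclusions.

## 2 Formalism

Let $\tau=Q^2/s$ and $z=Q^2/\hat s$. Taking Mellin moments at fixed $Q$, we write

$$
\int_0^1 d\tau\,\tau^{N-1}\,Q^2\frac{d\sigma}{dQ^2}=\sum_{i,j}\tilde f_i(N+1,\mu)\,\tilde f_j(N+1,\mu)\,\omega_{ij}(N),\qquad
\omega_{ij}(N)=\int_0^1dz\,z^{N-1}\,Q^2\frac{d\hat\sigma_{ij}}{dQ^2}.
\tag{1}
$$

Here $\mu$ is the common renormalization and $\overline{\rm MS}$ factorization scale. We use $n_l=5$ massless flavors. As usual, final states with top quarks and higher electroweak orders are not counted.

At NLL, standard threshold resummation [20] gives [7]

$$
\omega_{gg}=\hat\sigma^{\rm LO}\,\mathcal C\,\Delta_g^2,\qquad
\ln\Delta_g=\int_0^1dz\,\frac{z^{N-1}-1}{1-z}\int_{\mu^2}^{Q^2(1-z)^2}\frac{dl^2}{l^2}\,A(\alpha_s(l^2)),
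\tag{2}
$$

where $\mathcal C$ does not depend on $N$, and

$$
A=\frac{\alpha_s}{\pi}A^{(1)}+\frac{\alpha_s^2}{\pi^2}A^{(2)},\qquad A^{(1)}=C_A,\qquad
A^{(2)}=C_A^2\Big(\frac{67}{36}-\frac{\pi^2}{12}\Big)-\frac59C_AT_Rn_l .
$$

Eq. (2) presupposes that gluons with energy of order $Q/N$ cannot resolve the hard process. This can fail if the process contains a scale $m\sim m_t,M_Z,M_H$ far below $Q$.

We therefore consider $Q\gg m$, choose $\mu$ of order $m$, and define

$$
Y=\ln\frac{Q^2}{\mu^2},\qquad \bar N=Ne^{\gamma_E},\qquad \bar\alpha=\frac{C_A\,\alpha_s(\mu^2)}{\pi}.
\tag{3}
$$

Our aim is a relative error of $\mathcal O(\alpha_s)$ at fixed $\alpha_sY$ and, for large $N$, at fixed $\alpha_s\ln N$. This is NLL accuracy in the counting of threshold resummation, and leading logarithmic (LL) accuracy in the BFKL counting. Suppression by powers of $m/Q$ or $1/N$ is always understood order by order in $\alpha_s$.

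Let us first identify the leading power at fixed $z$. Configurations with transverse momenta of order $Q$ contribute $\mathcal O(1/Q^2)$, up to logarithms. By the Goldstone equivalence theorem, this includes longitudinal $Z$ bosons. At transverse momenta of order $m$, an exchange of spin $J$ contributes $\mathcal O(Q^{4J-4})$. One has $J=1$ for a gluon, $J=1/2$ for a quark, and $J=0$ for a quark pair.

An unsuppressed term thus requires the $Z$ and the Higgs boson to be produced at opposite ends of a gluon exchange. The one-loop amplitude for $gg\to HZ$ has no such diagram. Hence $\hat\sigma^{\rm LO}$, and every interference term involving this amplitude, vanishes at least like $1/Q^2$ times logarithms.

At its lowest order, the gluon-exchange contribution has the form

$$
\omega^{(0)}=c\int_0^\infty dk^2\,a(k^2)\,b(k^2),
\tag{4}
$$

where $\mathbf k$ is the exchanged transverse momentum. The function $a$ describes the $Z$ end and $b$ the Higgs end. If the $Z$ boson takes only a fraction $x$ of the beam momentum, $a$ includes the integral over $x$ with weight $x^N$. We will need the transforms

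$$
h_a(\gamma)=\int_0^\infty\frac{dk^2}{\mu^2}\Big(\frac{k^2}{\mu^2}\Big)^{\gamma-1}a(k^2),\qquad
h_b(\gamma)=\int_0^\infty dk^2\Big(\frac{k^2}{\mu^2}\Big)^{-\gamma}b(k^2).
\tag{5}
$$

The higher orders follow from two established factorization properties of QCD.

The first is multi-Regge factorization [11], which we use in the form with a resolution scale [21]. At LL accuracy, the cross section for $n$ gluons with transverse momenta $l_i>\mu$ and rapidities $Y/2=y_0>y_1>\dots>y_{n+1}=-Y/2$ is

$$
d\hat\sigma_n=c\,\frac{d^2k_0}{\pi}\,a(k_0^2)\prod_{i=1}^n\frac{\bar\alpha\,d^2l_i\,dy_i}{\pi l_i^2}\;\prod_{i=0}^n\Big(\frac{k_i^2}{\mu^2}\Big)^{-\bar\alpha(y_i-y_{i+1})}b(k_n^2),
\tag{6}
$$

with $\mathbf k_i=\mathbf k_{i-1}-\mathbf l_i$. Summing over $n$ replaces $b$ in Eq. (4) by $e^{Y\mathcal K}b$, where

$$
(\mathcal K\phi)(\mathbf k)=\bar\alpha\int_{l>\mu}\frac{d^2l}{\pi l^2}\,\phi(\mathbf k-\mathbf l)-\bar\alpha\ln\frac{k^2}{\mu^2}\,\phi(\mathbf k).
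\tag{7}
$$

Up to powers of $\mu/k$, this operator is independent of $\mu$. For $0<{\rm Re}\,\gamma<1$ it has the eigenfunctions $(k^2)^{\gamma-1}$, with eigenvalues $\bar\alpha\chi(\gamma)$ and

$$
\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
$$

The second property is soft gluon factorization for color-singlet production [17,20,22]. Gluons that do not resolve the hard process couple only to the incoming partons. For incoming gluons they exponentiate, at NLL, with the density $A(\alpha_s(l^2))\,dy\,dl^2/l^2$.

At fixed $N>0$, the gluons in Eq. (6) carry small momentum fractions and do not change $z$. Collinear radiation below the scale $\mu\sim m$ is contained in the parton densities. Expanding $b$ in eigenfunctions of $\mathcal K$, we obtain

$$
\omega(N)=c\int\frac{d\gamma}{2\pi i}\,h_a(\gamma)\,h_b(\gamma)\,e^{\bar\alpha\chi(\gamma)Y}.
\tag{8}
$$

For large $N$, this argument has to be refined. Consider the $gg$ channel, where at lowest order each boson takes the full momentum of one beam. A radiated gluon has the light-cone fractions $x^\pm=l\,e^{\pm y}/\sqrt{\hat s}$, and momentum conservation gives

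$$
z=\Big(1-\sum_ix_i^+\Big)\Big(1-\sum_ix_i^-\Big)-\frac1{\hat s}\Big(\sum_i\mathbf l_i\Big)^2 .
$$

Up to terms of $\mathcal O(1/N)$, the factor $z^N$ therefore assigns to every real gluon the weight

$$
w(l,y)=\exp\Big(-\frac{2Nl}{Q}\cosh y\Big).
\tag{9}
$$

This weight enforces $x^\pm\lesssim1/N$. Real gluons with $l\sim m$ are thus far in rapidity from both bosons, so that Eq. (6) applies to them. Gluons with $l\ll m$ are eikonal. To separate the two classes we set $\mu=\delta\,m$ with $\delta$ small but fixed, so that $\alpha_s\ln\delta$ counts as $\mathcal O(\alpha_s)$.

We begin with the gluons below $\mu$. Where $w=1$, their real and virtual contributions cancel. Where $w$ differs from one, such a gluon has $e^{|y|}\gtrsim Q/(N\mu)$, whereas Eq. (9) confines all gluons above $\mu$ to $e^{|y|}\lesssim Q/(N\mu)$. By color coherence, it therefore sees only the charge of the incoming gluon, whatever the number of resolved emissions. Its recoil changes the $k_i$ by a relative amount of order $\delta$.

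The gluons below $\mu$ consequently give an overall exponential factor. Their rapidity range is $|y|<\ln(Q/l)$, and for large $N$

$$
\int dy\,(w-1)=2K_0\Big(\frac{2Nl}{Q}\Big)-2\ln\frac Ql .
$$

As $l\to0$, this tends to $-2\ln\bar N$. That constant is the collinear singularity which $\overline{\rm MS}$ factorization at the scale $\mu$ removes. What remains is the exponent of Ref. [17] at vanishing impact parameter, cut off at $\mu$:

$$
\ln S=2\int_0^{\mu^2}\frac{dl^2}{l^2}\,A(\alpha_s(l^2))\Big[K_0\Big(\frac{2Nl}{Q}\Big)+\ln\frac{\bar Nl}{Q}\Big].
\tag{10}
$$

The bracket vanishes like a power for $l\ll Q/\bar N$ and approaches $\ln(\bar Nl/Q)$ exponentially for $l\gg Q/\bar N$. Replacing it by $\theta(l-Q/\bar N)\ln(\bar Nl/Q)$ changes $\ln S$ only by $\mathcal O(\alpha_s)$. With $L=\max\{0,\ln(\bar N^2\mu^2/Q^2)\}$ and $\rho=b_0\alpha_s(\mu^2)L$, integration with the two-loop coupling gives

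$$
\begin{aligned}
\ln S={}&\frac{A^{(1)}}{\pi b_0^2\alpha_s}\big[\rho+(1-\rho)\ln(1-\rho)\big]-\frac{A^{(2)}}{\pi^2b_0^2}\big[\rho+\ln(1-\rho)\big]\\
&+\frac{A^{(1)}b_1}{\pi b_0^3}\Big[\rho+\ln(1-\rho)+\frac12\ln^2(1-\rho)\Big].
\end{aligned}
\tag{11}
$$

The coefficients of the beta function are $b_0=(11C_A-4T_Rn_l)/(12\pi)$ and $b_1=(17C_A^2-10C_AT_Rn_l-6C_FT_Rn_l)/(24\pi^2)$.

For the gluons above $\mu$, we insert the weight (9) into Eq. (6). The sum over $n$ then solves

$$
\frac{\partial\phi(\mathbf k,y)}{\partial y}=\bar\alpha\int_{l>\mu}\frac{d^2l}{\pi l^2}\,w(l,y)\,\phi(\mathbf k-\mathbf l,y)-\bar\alpha\ln\frac{k^2}{\mu^2}\,\phi(\mathbf k,y),
\tag{12}
$$

with $\phi=b$ at $y=-Y/2$. The solution at $y=Y/2$ is to be integrated against $c\,a(k^2)$.

We will see that all transverse integrals converge and are dominated by momenta of order $m$. The running of the coupling in Eq. (12) is then beyond our accuracy. Moreover, $w$ differs from the step function $\theta(Y_c/2-|y|)$, with

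$$
Y_c=\max\Big\{0,\ln\frac{Q^2}{\bar N^2\mu^2}\Big\},
$$

only over a rapidity range of order one. Using the step function is therefore an $\mathcal O(\alpha_s)$ change.

Eq. (12) can now be solved in three intervals. In the central one, of length $Y_c$, the evolution operator is $e^{Y_c\mathcal K}$. In each of the two outer ones, of length $(Y-Y_c)/2$, only the virtual term acts. It multiplies $\phi$ by $(k^2/\mu^2)^{-\xi}$, with $\xi=\bar\alpha(Y-Y_c)/2$. These two factors shift the arguments of the transforms (5), and we arrive at

$$
\omega(N)=c\,S\int\frac{d\gamma}{2\pi i}\,h_a(\gamma-\xi)\,h_b(\gamma+\xi)\,e^{\bar\alpha\chi(\gamma)Y_c}.
\tag{13}
$$

The terms we have dropped are of $\mathcal O(\alpha_s)$ at fixed $\delta$, or vanish as a power of $\delta$. Section 4 verifies that the $\mu$ dependence of Eq. (13) cancels against that of the parton densities. The parameter $\delta$ thus drops out, and $\mu$ may be set to any value of order $m$.

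For the Mellin inversion, $Y_c$ and $L$ should be analytic in $N$. We use

$$
Y_c=2\ln\Big(1+\frac{Q}{\bar N\mu}\Big),\qquad L=2\ln\Big(1+\frac{\bar N\mu}{Q}\Big),\qquad \xi=-\bar\alpha\ln\Big(\frac1{\bar N}+\frac\mu Q\Big).
\tag{14}
$$

These differ from the previous definitions by bounded terms which fall off like a power away from $\bar N=Q/\mu$. The replacement again affects Eq. (13) only at $\mathcal O(\alpha_s)$.

## 3 Calculation of the resummed cross sections

It remains to determine $c$, $a$ and $b$ for the two channels.

### 3.1 The loop-induced vertices

Consider an on-shell gluon with momentum $p$ and polarization $\varepsilon$. It absorbs a gluon of momentum $q$, with $q^2=-k^2$, which is coupled to a conserved current $e$. We write $[abcd]=\epsilon_{\mu\nu\rho\sigma}a^\mu b^\nu c^\rho d^\sigma$ and denote the $Z$ polarization by $\eta$. Up to phases and a color delta, the known triangle amplitudes [23,24] are

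$$
V_H=\frac{\alpha_s}{3\pi v}F_H\,\big[(p\cdot q)(\varepsilon\cdot e)-(p\cdot e)(\varepsilon\cdot q)\big],\qquad
V_Z=\frac{\alpha_sM_Z}{2\pi v}F_Z\,[p\,\varepsilon\,e\,\eta],
\tag{15}
$$

where $v=(\sqrt2G_F)^{-1/2}$. In $V_Z$, the Schouten identity and $\eta\cdot(p+q)=0$ have been used to reduce the tensor of Ref. [24] to a single structure.

The form factors are integrals over Feynman parameters with $x_1+x_2+x_3=1$:

$$
\begin{aligned}
F_H(k^2)&=3\int dx_1dx_2\,\frac{(1-4x_1x_2)\,m_t^2}{D_t(M_H)},\\
F_Z(k^2)&=2k^2\int dx_1dx_2\,x_1x_3\Big[\frac1{D_b(M_Z)}-\frac1{D_t(M_Z)}\Big],
\end{aligned}
\tag{16}
$$

with $D_f(M)=m_f^2-x_1x_2M^2+x_1x_3k^2-i0$. The light doublets cancel in $F_Z$. For $m_b=0$, its bottom-quark part equals

$$
\frac{k^2}{k^2+M_Z^2}+\frac{k^2M_Z^2}{(k^2+M_Z^2)^2}\Big(\ln\frac{k^2}{M_Z^2}+i\pi\Big).
\tag{17}
$$

At small $k$, $F_H$ is finite and $F_Z=\mathcal O(k^2\ln k^2)$. At large $k$, both fall like $\ln^2(k^2)/k^2$. For $M_Z\to0$, $F_Z$ reduces to the pseudo-scalar form factor $2m_t^2\int dx_1dx_2/D_t$, as Goldstone equivalence requires.

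In both channels we will find $b=|F_H|^2$. Its transform,

$$
h_H(\gamma)=\int_0^\infty dk^2\Big(\frac{k^2}{\mu^2}\Big)^{-\gamma}|F_H(k^2)|^2,
\tag{18}
$$

converges for $-1<{\rm Re}\,\gamma<1$.

### 3.2 The quark-gluon channel

At high energy, the amplitude for $qg\to qH$ that follows from Eq. (15) is

$$
g_sT^a\,\frac{\alpha_s}{3\pi v}\,F_H\,\hat s\,\frac{\boldsymbol\varepsilon\cdot\mathbf k}{k^2}.
$$

The color average gives $1/6$, and the polarization average turns $(\boldsymbol\varepsilon\cdot\mathbf k)^2$ into $k^2/2$. Dividing by $16\pi\hat s^2$, we obtain

$$
\frac{d\hat\sigma}{dk^2}=c_q\frac{|F_H|^2}{k^2},\qquad c_q=\frac{\alpha_s^3}{432\pi^2v^2}.
\tag{19}
$$

Radiation of a $Z$ boson with momentum fraction $x$ and transverse momentum $\mathbf p$ from the quark multiplies this by [12,14]

$$
\frac{\alpha_Z}{2\pi^2}\,x\,dx\,d^2p\,\Big\{\frac{[1+(1-x)^2]\,k^2}{d_1d_2}-(1-x)M_Z^2\Big(\frac1{d_1}-\frac1{d_2}\Big)^2\Big\}.
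$$

All $Z$ polarizations are summed, and

$$
d_1=\mathbf p^2+(1-x)M_Z^2,\qquad d_2=(\mathbf p-x\mathbf k)^2+(1-x)M_Z^2 .
$$

The coupling is $\alpha_Z=M_Z^2(v_q^2+a_q^2)/(4\pi v^2)$, with $a_q=T_q^3$ and $v_q=T_q^3-2e_qs_W^2$.

We combine the denominators with a Feynman parameter $u=1-\bar u$ and integrate over $\mathbf p$. The emission probability per unit $x$ becomes

$$
P(x,k^2)=\frac{\alpha_Z}{2\pi}\,x\,k^2\int_0^1du\,\frac{1+(1-x)^2-2u\bar u\,x^2}{(1-x)M_Z^2+u\bar u\,x^2k^2}.
\tag{20}
$$

For $k\gg M_Z$, this reproduces the initial- and final-state collinear logarithms, each with the coefficient $\frac{\alpha_Z}{2\pi}[1+(1-x)^2]/x$.

The Higgs boson takes the full momentum of the incoming gluon, so that $z=x$. The large-$Q$ limit of the NLO $qg$ cross section is therefore

$$
\frac{d\hat\sigma_{qg}}{dz}=c_q\int_0^\infty\frac{dk^2}{k^2}\,P(z,k^2)\,|F_H(k^2)|^2 .
\tag{21}
$$

This has the form of Eq. (4), with $a=\int_0^1dx\,x^NP/k^2$.

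The transform of $a$ can be done in closed form. The $k^2$ integral is

$$
\int_0^\infty dk^2\,\frac{(k^2)^{\gamma-1}}{U+Vk^2}=\Gamma(\gamma)\Gamma(1-\gamma)\,U^{\gamma-1}V^{-\gamma},
$$

and the $u$ and $x$ integrals are Euler beta functions. With $n=N+2-2\gamma$ and $0<{\rm Re}\,\gamma<1$, we find

$$
\begin{aligned}
h_q(N,\gamma)={}&\frac{\alpha_Z}{2\pi M_Z^2}\Big(\frac{M_Z^2}{\mu^2}\Big)^{\gamma}\,\frac{\Gamma(\gamma)\,\Gamma(1-\gamma)^3}{\Gamma(2-2\gamma)}\\
&\times\Big[B(n,\gamma)+B(n,\gamma+2)-\frac{1-\gamma}{3-2\gamma}\,B(n+2,\gamma)\Big].
\end{aligned}
\tag{22}
$$

### 3.3 The gluon-gluon channel

Here gluon exchange first occurs at $\mathcal O(\alpha_s^4)$. The $Z$ boson can be produced through $V_Z$, or together with a real quark pair. In the second case both quarks must be soft at threshold, which costs powers of $1/N$. At large $N$ we thus need only the square of the double-triangle amplitude.

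We choose gluon polarizations transverse to both beams. With $\hat t=(p_1-p_Z)^2$, the vertices (15) give

$$
\mathcal M_t=\delta^{ab}\,\frac{\alpha_s^2M_Z}{6\pi^2v^2}\,F_ZF_H\,\frac{[p_1\varepsilon_1\,e\,\eta]}{\hat t},\qquad
e=(p_2\cdot p_H)\,\varepsilon_2-(\varepsilon_2\cdot p_H)\,p_2 ,
\tag{23}
$$

where the form factors are evaluated at $k^2=-\hat t$. There is a corresponding $\hat u$-channel term.

For $\hat s\to\infty$ at fixed $\hat t$, only the second term of $e$ survives, and

$$
[p_1\varepsilon_1e\,\eta]\to\pm\frac{\hat s}2\,(\boldsymbol\varepsilon_1\times\boldsymbol\eta)\,(\boldsymbol\varepsilon_2\cdot\mathbf k).
$$

The polarization sums give $2+k^2/M_Z^2$ for the square of the first bracket and $k^2$ for that of the second. We include the color sum $8$, the average $1/256$ and the factor $1/(16\pi\hat s^2)$. The $\hat u$-channel term doubles the result, since the interference of the two terms is power suppressed. We obtain Eq. (4) with

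$$
c_g=\frac{\alpha_s^4}{36864\,\pi^5v^4},\qquad a_g(k^2)=\Big(1+\frac{2M_Z^2}{k^2}\Big)|F_Z(k^2)|^2 .
\tag{24}
$$

The transform $h_g(\gamma)$ of $a_g$, defined by Eq. (5), converges for $-1<{\rm Re}\,\gamma<2$.

The normalization of Eq. (23) can be checked in the heavy-top limit. There $F_H=1$, $F_Z$ is given by Eq. (17), and the Born amplitude is

$$
\mathcal M_0=\delta^{ab}\,\frac{\alpha_sM_Z}{\pi v^2\hat s}\,(\eta\cdot p_H)\,[p_1p_2\varepsilon_1\varepsilon_2].
$$

Let $s_0=\hat s-M_Z^2-M_H^2$, $\lambda=s_0^2-4M_Z^2M_H^2$ and $g(t)={\rm Re}\,F_Z(-t)/t$. After the polarization sums, the interference term divided by the Born term is

$$
\pm\frac{\alpha_s}{3\pi}\,\frac{\hat s}{\lambda}\,\Big[g(\hat t)\,\big(\hat t\,s_0+2M_Z^2M_H^2\big)+(\hat t\to\hat u)\Big].
$$

We insert $\hat t=-(s_0-\sqrt\lambda\cos\theta)/2$, average over $\cos\theta$ and let $\lambda\to0$. With $g$ and $g'$ taken at $t=-M_ZM_H$ and $r=1+M_H/M_Z$, this gives

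$$
\pm\frac{\alpha_s}{3\pi}\,\hat s\,\Big(-g+\frac{s_0}6\,g'\Big)=\pm\frac29\,\frac{\alpha_s}\pi\Big[1+r+\frac{2+r}{2r}\ln(r-1)\Big].
$$

Up to the overall sign, which we have not tracked and do not need, this is the reducible threshold term of Ref. [7].

## 4 Results for the resummed cross section

At leading power in $m/Q$ and fixed $N$, Eq. (8) gives for each quark or antiquark flavor

$$
\boxed{\;\omega_{qg}(N)=c_q\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\gamma}{2\pi i}\;h_q(N,\gamma)\,h_H(\gamma)\,e^{\bar\alpha\chi(\gamma)Y}\;}
\tag{25}
$$

For $\mu\sim m$, all other channels start at $\mathcal O(\alpha_s^4)$. Eq. (25) therefore contains the complete tower $\alpha_s^3(\alpha_sY)^n$ of the loop-induced cross section.

At leading power in both $m/Q$ and $1/N$, Eq. (13) gives

$$
\boxed{\;\omega_{gg}(N)=c_g\,S\int\frac{d\gamma}{2\pi i}\;h_g(\gamma-\xi)\,h_H(\gamma+\xi)\,e^{\bar\alpha\chi(\gamma)Y_c}\;}
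\tag{26}
$$

Here $S$, $Y_c$ and $\xi$ are given by Eqs. (11) and (14), and the contour runs along $0<{\rm Re}\,\gamma<1-\xi$. This result is NLL accurate for any value of $Q/(Nm)$.

By the convergence ranges found in Section 3, the contour exists for $\xi<1$. Under this condition the transverse integrals are dominated by $k\sim m$, as was assumed in Section 2. Since $\xi\le\bar\alpha Y/2$, it holds at any realistic collider energy.

Let us first discuss the $qg$ channel. Its lowest order, Eq. (21), does not depend on $Q$, while the Born cross section falls at least like $1/Q^2$ times logarithms. The partonic $K$-factor thus grows like a power. No electroweak logarithm of $Q$ appears in the leading term, because $F_H$ cuts off the $k$ integral at $k\sim m_t$. A factor $\ln^2(Q^2/M_Z^2)$ arises in Eq. (21) only if one sets $F_H=1$ and integrates up to $k\sim Q$.

The published NLO numbers are in line with this. According to Table 2 of Ref. [9], the $Z$-radiated diagrams add about 10% to the remaining terms at $Q=1.1$ TeV and about 65% at $1.8$ TeV. Over the same range, $\ln^2(Q^2/M_Z^2)$ grows only by a factor of 1.4.

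Eq. (25) also shows that the couplings and parton densities of this contribution belong at a scale of order $m_t$, whereas Refs. [4,9] use $Q/2$ or $Q$. The difference is substantial. With one-loop running, $\alpha_s^3$ alone changes by a factor of about 2.6 between $3$ TeV and $m_t$.

For large $N$, the lowest order of Eq. (25) is determined by the triple pole at $\gamma=1$:

$$
\omega_{qg}^{(0)}\to c_q\,\frac{\alpha_Z}{2\pi}\,|F_H(0)|^2\,\frac{\ln^2N}{N}.
\tag{27}
$$

The same result follows directly from Eq. (21), whose $k$ integral gives $\ln^2(1-z)$ as $z\to1$. The higher orders of Eq. (25) are likewise suppressed by $1/N$, so that the strict threshold limit is governed by the $gg$ channel.

The lowest order of Eq. (26) is the constant

$$
\hat\sigma_\infty=c_g\int_0^\infty dk^2\,\Big(1+\frac{2M_Z^2}{k^2}\Big)\,|F_ZF_H|^2>0 .
\tag{28}
$$

Consequently, the $\mathcal O(\alpha_s^2)$ term of the hard coefficient $\mathcal C$ in Eq. (2) grows at least like $Q^2$, up to logarithms. A calculation that truncates $\mathcal C$ at $\mathcal O(\alpha_s)$ misses the leading power in $Q$ altogether.

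For $\bar N\gg Q/\mu$, we have $Y_c=0$ and $2\xi=\bar\alpha Y$. Eq. (26) then becomes

$$
\omega_{gg}=S\;c_g\int_0^\infty dk^2\,a_g\,|F_H|^2\Big(\frac{k^2}{\mu^2}\Big)^{-\bar\alpha Y}.
\tag{29}
$$

To compare with Eq. (2), we make the NLL replacement $z^{N-1}-1\to-\theta(1-z-1/\bar N)$ there and interchange the integrations. This yields

$$
\ln\Delta_g^2=\int_{Q^2/\bar N^2}^{\mu^2}\frac{dl^2}{l^2}\,A\,\ln\frac{\bar N^2l^2}{Q^2}\;-\int_{\mu^2}^{Q^2}\frac{dl^2}{l^2}\,A\,\ln\frac{Q^2}{l^2}.
\tag{30}
$$

The first term is $\ln S$, and the second is independent of $N$. Eq. (29) thus has exactly the $N$ dependence required by standard threshold resummation, which is a check of our result. In addition, it determines $\hat\sigma^{\rm LO}\mathcal C$ at large $Q$ to all orders at NLL accuracy.

For $1\ll\bar N\ll Q/\mu$, the two formulas disagree. The first term of Eq. (30) still produces the double logarithm $\frac{\bar\alpha}{2}\ln^2[Q^2/(\bar N^2\mu^2)]$. In Eq. (26), on the other hand, $S=1$, $\xi=\bar\alpha\ln\bar N$ and $Y_c=Y-2\ln\bar N$, and only single logarithms remain.

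The reason is that gluons with $m\ll l\lesssim Q/N$ resolve the exchanged gluon, and their emission is cut off by the form factors. The discrepancy depends on $N$, so that no improvement of the hard coefficient can remove it.

Both regimes are visible in the first correction, which is of $\mathcal O(\alpha_s^5)$:

$$
\omega_{gg}=\hat\sigma_\infty\Big\{1+\bar\alpha\Big[\frac{L^2}2+Y_c\,\langle\chi\rangle-(Y-Y_c)\Big\langle\ln\frac{k^2}{\mu^2}\Big\rangle+\mathcal O(1)\Big]+\dots\Big\}.
\tag{31}
$$

The average of $\chi$ is taken with the weight $h_g(\gamma)h_H(\gamma)$ along the contour, and that of the logarithm with the integrand of Eq. (28).

Finally, we verify the scale independence of Eq. (26). By Eq. (5), the product $h_g(\gamma-\xi)h_H(\gamma+\xi)$ scales as $(\mu^2)^{2\xi}$. By Eq. (10), $d\ln S/d\ln\mu^2=\bar\alpha L$ at our accuracy. Using Eq. (14), we find

$$
\frac{d\ln\omega_{gg}}{d\ln\mu^2}=\bar\alpha\,(Y-Y_c+L)+\mathcal O(\alpha_s)=2\bar\alpha\ln\bar N+\mathcal O(\alpha_s).
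\tag{32}
$$

This cancels the evolution $d\ln\tilde f_g/d\ln\mu^2=-\bar\alpha\ln\bar N$ of the two gluon densities, for every value of $Q/(N\mu)$.

## 5 The matched invariant mass distribution for $ZH$ production

Let $\mu_0\sim Q$ be the scale used in the NLO+NLL prediction of Ref. [9], with the $Z$-radiated diagrams included. Every $gg$ term of that prediction is power suppressed at large $Q$, so Eq. (26) can be added without double counting. In the $qg$ channel, the lowest order $\omega_{qg}^{(0)}$ of Eq. (25) is already contained in the NLO result and must be subtracted at the scale $\mu_0$. The matched distribution reads

$$
\begin{aligned}
Q^2\frac{d\sigma}{dQ^2}={}&Q^2\frac{d\sigma^{\rm NLO+NLL}}{dQ^2}+\Theta(Q)\int\frac{dN}{2\pi i}\,\tau^{-N}\Big\{\big[\tilde f_g^{\,2}\,\omega_{gg}\big]_{\mu}\\
&+2\sum_{i=q,\bar q}\Big(\big[\tilde f_i\tilde f_g\,\omega_{ig}\big]_{\mu}-\big[\tilde f_i\tilde f_g\,\omega^{(0)}_{ig}\big]_{\mu_0}\Big)\Big\}.
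\end{aligned}
\tag{33}
$$

Here $\mu\sim m_t$, and the parton densities have the argument $N+1$. The function $\Theta(Q)$ switches the asymptotic terms off for $Q\lesssim2m_t$ and equals one at large $Q$; its shape affects only power corrections. The Landau singularity of $S$ is treated with the minimal prescription [25], as in Ref. [7].

Eq. (33) is exact at NLO and contains all terms of the NLO+NLL result. At leading power in $m/Q$, it adds all terms $\alpha_s^3(\alpha_sY)^n$ at fixed $N$, and all NLL terms at large $N$. The two additions do not spoil each other: at fixed $N$, $\omega_{gg}$ is of relative order $\alpha_s$, while at large $N$, $\omega_{qg}$ is suppressed by $1/N$.

The two channels differ considerably in size. For $\alpha_s=0.11$, $v=246$ GeV and $m_t=173$ GeV, the prefactors of the dimensionless integrals are

$$
c_q\,\frac{\alpha_Z}{2\pi}\approx10^{-3}\ {\rm fb},\qquad c_g\,m_t^2\approx4\times10^{-5}\ {\rm fb}.
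$$

At the moderate values of $N$ probed by the LHC, we therefore expect Eq. (25) to be the more important correction. Both terms concern the tail of the distribution and should have little effect on the total cross section.

## 6 Conclusions

We have resummed the leading-power contribution to gluon-induced $ZH$ production at large invariant mass, with exact dependence on the top, $Z$ and Higgs masses. It arises from $t$-channel gluon exchange and is enhanced by a power of $Q$ over the terms that were resummed previously.

In the $gg$ channel, we obtained an NLL formula which holds for any ratio of the soft scale to the top mass. It reproduces the Sudakov factor of Ref. [7] for $N\gg Q/m_t$ and fixes the hard coefficient in that region. For smaller $N$, it replaces the threshold double logarithm by BFKL evolution over the interval $Y-2\ln\bar N$. In the $qg$ channel, we identified the origin of the large NLO $K$-factor, derived its asymptotic form, and summed its leading logarithms of $Q$ to all orders.

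Our results are analytic and rest on the standard multi-Regge and soft gluon factorization properties stated in Section 2. We have not evaluated Eq. (33) numerically and make no claim about its scale uncertainty. Two effects beyond our accuracy may matter at the LHC: the next-to-leading BFKL corrections, which are known to be sizable, and the next-to-leading-power threshold logarithms of the $qg$ channel, which we have not resummed.
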